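\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Ntrl}{\mathbb{N}}
\newcommand{\Heis}{\mathbb{H}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Uf}{\mathfrak{U}}
\newcommand{\gen}{\mathfrak{g}^*_{\mathrm{gen}}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
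\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Short-range thresholds and asymptotic completeness for stratified Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every stratified Lie group, the exact rate of decay of a potential which guarantees the existence of scattering states for a sub-Laplacian. The critical exponent is an integer read off from the centre of the enveloping algebra. We prove asymptotic completeness when the decay exponent exceeds the step of the group, and this bound is attained in every step. Between the two exponents the wave operators can exist without being complete.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{wave operators} of a Schr\"odinger operator $H=H_0+M_V,$ where $H_0=-\Delta$ and $M_V$ is multiplication by a real function $V,$ are defined by the limits
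\begin{equation}\label{wave_operators}
\Omega_{\pm}u=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}u.
\end{equation}
They are said to exist if the limits exist for all $u,$ and to be complete if their ranges equal the absolutely continuous subspace of $H.$ On $\Rl^d$ one exponent decides both questions. If $|V(x)|\leq C(1+|x|)^{-\alpha}$ with $\alpha>1,$ then the wave operators exist and are complete, and $H$ has no singular continuous spectrum \cite{KatoKuroda,Agmon,Enss}. For $\alpha=1$ the limits need not exist \cite{Dollard}.

The same questions make sense on a stratified Lie group $G.$ We assume throughout that $G$ is non-abelian, and identify it with its Lie algebra $\gf=\gf_1\oplus\cdots\oplus\gf_s.$ Here $s\geq2$ is the step, and $d_{\hom}=\sum_jj\dim(\gf_j)$ is the homogeneous dimension. Let $\Delta=\sum_jX_j^2$ be the sub-Laplacian of a basis $\{X_j\}$ of $\gf_1.$ The Carnot--Carath\'eodory distance from $x=x_1+\cdots+x_s$ to the identity is comparable to
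\[
\rho(x)=\max_{1\leq j\leq s}|x_j|^{\frac1j}.
\]
Denote by $\Vc_\alpha$ the class of real measurable functions $V$ on $G$ such that $|V|\leq C(1+\rho)^{-\alpha}$ for some $C.$ As an application of their Cwikel estimates, McDonald, Sukochev and Zanin \cite[Section 9]{MSZ} proved existence and completeness of the wave operators for $V\in(L_1\cap L_{d_{\hom}/2})(G),$ $d_{\hom}>4.$ This covers $\Vc_\alpha$ for $\alpha>d_{\hom}.$

The true exponents turn out to depend on the algebraic structure of $\gf$ rather than on its dimension. Write $\gf^{(k)}=\gf_k\oplus\cdots\oplus\gf_s.$
\begin{definition}
Let $\kappa=\kappa(G)$ be the largest $k$ such that every $\Ad^*$-invariant polynomial $P(\ell)$ on $\gf^*$ depends only on the restriction of $\ell$ to $\gf^{(k)}.$
\end{definition}
Thus $\gf_\kappa$ is the lowest layer which occurs in the centre of the enveloping algebra. Equivalently, it is the lowest layer which occurs in the stabilisers of generic $\ell\in\gf^*,$ whose span is the Frobenius semiradical of Ooms \cite{Ooms}. We have $1\leq\kappa\leq s,$ and all such pairs $(\kappa,s)$ occur (Lemma \ref{examples}).

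For example, the Heisenberg group $\Heis^n$ has $\kappa=s=2,$ while $d_{\hom}=2n+2.$ The operator
\[
\Delta=\partial_y^2+(\partial_{x_1}-2x_2\partial_z)^2+(\partial_{x_2}+2x_1\partial_z)^2
\]
belongs to $\Rl\times\Heis^1,$ where $\kappa=1$ and $s=2.$ In general, a group of step two has $\kappa=2$ if one of the forms $\mu([\cdot,\cdot]),$ $\mu\in\gf_2^*,$ is non-degenerate on $\gf_1,$ and $\kappa=1$ otherwise. The operator
\[
\Delta=\partial_{x_1}^2+(\partial_{x_2}+x_1\partial_{x_3}+\tfrac12x_1^2\partial_{x_4})^2
\]
belongs to the Engel group, where $\kappa=1$ and $s=3.$

Our first theorem identifies $\kappa$ as the boundary between short and long range on every group.
\begin{theorem}\label{threshold_theorem}
Let $G$ be a stratified Lie group of step $s,$ with an arbitrary sub-Laplacian.
\begin{enumerate}[{\rm (i)}]
\item\label{tta} There is a non-zero closed subspace $\Hc_0\subset L_2(G),$ invariant under $e^{itH_0},$ right translations and dilations, such that the limits \eqref{wave_operators} exist for all $u\in\Hc_0$ and all $V\in\Vc_\alpha,$ $\alpha>\kappa.$
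\item\label{ttb} If $\kappa=1$ or $\kappa=s,$ then one can take $\Hc_0=L_2(G).$
\item\label{ttc} There is a potential $V\in\Vc_\kappa,$ a positive non-increasing function of $\rho,$ such that neither limit \eqref{wave_operators} exists for any $u\neq0.$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{ac_corollary}
If $V\in\Vc_\alpha$ and $\alpha>\kappa,$ then the absolutely continuous part of $-\Delta+M_V$ is unitarily equivalent to $-\Delta.$
\end{corollary}

Completeness is governed by a second weight, the length of the vector field which generates the dilations. Let $\dd$ be the derivation of $\gf$ which equals $j$ on $\gf_j,$ and set
\[
p(x)=\sum_{k\geq0}\frac{(\ad\,x)^k\,\dd x}{(k+1)!},\qquad w(x)=(1+|p(x)|^2)^{\frac12}.
\]
We have $c(1+\rho)\leq w\leq C(1+\rho)^s.$ In step two, $w$ is comparable to $1+|x|.$ Let $U=\{\rho<1\}.$

\begin{theorem}\label{completeness_theorem}
Let $G$ be a stratified Lie group of step $s,$ and let $V$ be a real function such that
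\begin{equation}\label{enss_condition}
\int_0^\infty v(R)\,dR<\infty,\qquad v(R):=\sup_{w(x)\geq R}\|V\|_{L_{d_{\hom}/2}(Ux)}.
\end{equation}
Define $H=-\Delta+M_V$ as a form sum. Then
\begin{enumerate}[{\rm (i)}]
\item the wave operators exist and are complete;
\item $H$ has no singular continuous spectrum;
\item the positive eigenvalues of $H$ have finite multiplicity and no accumulation point in $(0,\infty).$
\end{enumerate}
Condition \eqref{enss_condition} holds if $|V|\leq Cw^{-a}$ with $a>1,$ and in particular if $V\in\Vc_\alpha$ with $\alpha>s.$
\end{theorem}

The function $w^{-a}$ is integrable exactly when $a>\dim G.$ On this scale, Theorem \ref{completeness_theorem} therefore lowers the exponent of \cite{MSZ} from $\dim G$ to $1.$ (It does not contain that result, which allows sparse potentials with no uniform rate of decay.) When $\kappa=s$ we obtain a necessary and sufficient condition.

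\begin{corollary}\label{dini_corollary}
Suppose that $\kappa=s.$ Let $V=\pm\nu(\rho^s),$ where $\nu\geq0$ is bounded and non-increasing. The wave operators exist if and only if $\int_0^\infty\nu<\infty,$ and in that case they are complete.
\end{corollary}

When $\kappa<s,$ existence and completeness can have different thresholds. This does not happen for the classes $\Vc_\alpha$ on $\Rl^d.$

\begin{theorem}\label{incompleteness_theorem}
In each of the following cases there is a potential $V$ for which the wave operators exist and are not complete.
\begin{enumerate}[{\rm (i)}]
\item\label{ita} $G$ is any group of step two with $\kappa=1,$ and $0\leq V\leq C(1+\rho)^{-2}\log^2(2+\rho).$
\item\label{itb} $G=\Rl\times G',$ where $G'$ has step $s\geq3,$ $\kappa(G')=s$ and $\dim(\gf'_s)=1,$ and $V\in\Vc_\alpha$ for any prescribed $\alpha<1+\frac s2.$
\end{enumerate}
\end{theorem}

The groups in \eqref{itb} exist in every step and have $\kappa=1.$ Hence no fixed power of $\rho$ guarantees completeness, even among the groups on which the wave operators exist for all $\alpha>1.$ In step two, the three theorems give both exponents for every group.

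\begin{corollary}\label{step_two_corollary}
Let $s=2.$ The wave operators exist for all $V\in\Vc_\alpha$ if and only if $\alpha>\kappa.$ They exist and are complete for all $V\in\Vc_\alpha$ if $\alpha>2,$ and this is false for every $\alpha<2.$
\end{corollary}

\begin{remark}
Three questions are not settled here. For $1<\kappa<s$ we do not know whether $\Hc_0=L_2(G).$ For $s\geq3$ and $\kappa<s$ we do not determine the exact exponent for completeness. For $s=2$ and $\kappa=1$ we do not decide completeness at $\alpha=2.$
\end{remark}

The two exponents come from two speeds. Free waves leave the identity no faster than $\rho\sim t^{1/\kappa}$ (Proposition \ref{maximal_speed}) and no slower than $\rho\sim t^{1/s}$ (Lemma \ref{minimal_speed}). The main observation behind Theorem \ref{threshold_theorem} is that a linear coordinate in the layer $\gf_\kappa$ acts on the centre of the group von Neumann algebra exactly as a position operator acts on Fourier multipliers (Lemma \ref{shift_lemma}). No explicit knowledge of the spectrum of $\Delta$ in irreducible representations is needed.

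Apart from \cite{MSZ}, the closest earlier results concern small perturbations. M\u{a}ntoiu used the generator of dilations as a conjugate operator to exclude singular spectrum on stratified groups when the radial derivative of $V$ is small \cite{Mantoiu1}, and to prove resolvent estimates on graded groups \cite{Mantoiu2}. Fanelli, Mizutani, Roncal and Schiavone \cite{FMRS} proved uniform resolvent estimates on $\Heis^n,$ with $w^{-1}$ among their weights, and deduced spectral stability for small potentials. Transport along the centre of $\Heis^n$ was found by Bahouri, G\'erard and Xu \cite{BGX}; for the Engel group see \cite{Benedetto}. The classical counterpart of the lower speed is the theorem of Le Donne and Paddeu \cite{LeDonnePaddeu} that normal geodesics escape at least at the rate $t^{1/s}.$

Once Lemma \ref{minimal_speed} is available, Theorem \ref{completeness_theorem} follows by the method of Enss \cite{Enss}, in the form due to Perry \cite{Perry} and Davies \cite{Davies}. Theorem \ref{incompleteness_theorem} uses an idea of Yafaev \cite{Yafaev1,Yafaev2}, who produced additional scattering channels on $\Rl^d$ by letting one coordinate play the role of time in a potential which decays slowly in that direction. Here the anisotropy is supplied by the group.

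\section{Notations and conventions}
An element $Y\in\gf$ acts on functions by $(Yu)(x)=\frac{d}{dt}u(\exp(-tY)x)|_{t=0}.$ This is the differential of the left regular representation. It extends to the enveloping algebra $\Uf(\gf)$ and commutes with right translations. We fix a Euclidean norm on $\gf$ for which the layers are orthogonal and $\{X_j\}$ is orthonormal, and write $\nabla u=(X_ju)_j.$ The dilations are $\delta_r=r^{\dd}.$ The Haar measure is the Lebesgue measure, $\Sc(G)$ is the Schwartz space, and $\chi_B$ is the indicator of a set $B.$ We often write $f$ for $M_f.$ The symbol $\|\cdot\|$ denotes the $L_2$-norm or the operator norm, and $O(t^{-\infty})$ means $O(t^{-N})$ for every $N.$

The operator $H_0$ is self-adjoint, non-negative and has trivial kernel. Set $J=(1+H_0)^{\frac12}.$ We use the following known results.
\begin{itemize}
\item For $N\in\Ntrl,$ $\dom(J^N)$ is the space of functions whose derivatives of order at most $N$ along the $X_j$ lie in $L_2(G),$ and $\Sc(G)$ is a core for $J^N.$ Hence for every $D\in\Uf(\gf),$ the operator $DJ^{-N}$ is bounded for large $N.$ See \cite{Folland} and \cite[Section 4.4]{FR}.
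\item If $\phi\in\Sc(\Rl),$ then $\phi(H_0)u=k_\phi\ast u$ with $k_\phi\in\Sc(G)$ \cite{Hulanicki}. In particular $\phi(H_0)$ preserves $\Sc(G).$ For every unitary representation $\pi$ we have $\pi(k_\phi)=\phi(\pi(H_0)).$ See \cite[Sections 4.1 and 4.5]{FR}.
\item By the Cwikel estimate \cite[Theorem 1.1(i)]{MSZ}, if $f\in L_{d_{\hom}}(G)$ then
\begin{equation}\label{cwikel}
M_fJ^{-1}\ \text{is compact and}\quad\|M_fJ^{-1}\|\leq C\|f\|_{L_{d_{\hom}}(G)}.
\end{equation}
\end{itemize}
We abbreviate $u_t=e^{-itH_0}u$ and $\Omega(t)=e^{itH}e^{-itH_0}.$ For bounded $V,$ Cook's criterion says that $\Omega_+u$ exists if $\int_0^\infty\|Vu_t\|\,dt<\infty.$ Complex conjugation commutes with $H_0$ and $H,$ so it exchanges statements about $\Omega_+$ and $\Omega_-.$

\section{Dilations and asymptotic completeness}
Let $A$ be the self-adjoint generator of the group $e^{irA}u=e^{rd_{\hom}/2}u\circ\delta_{e^r}.$ By homogeneity,
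\begin{equation}\label{homogeneity}
e^{-irA}H_0e^{irA}=e^{2r}H_0.
\end{equation}

\begin{lemma}\label{weight_lemma}
We have $c(1+\rho)\leq w\leq C(1+\rho)^s,$ and $w(gx)\leq Cw(x)$ for $g\in U,$ $x\in G.$ For $D\in\Uf(\gf)$ and $\phi\in C_c^\infty(0,\infty),$ the operator $w^{-2}D\phi(H_0)(A+i)^2$ has a bounded extension.
\end{lemma}
\begin{proof}
By the formula for the differential of the exponential map, $p(x)=\frac{d}{dr}\delta_{e^r}(x)x^{-1}|_{r=0}.$ It follows that
\[
p(\delta_rx)=\delta_rp(x),\qquad p(gx)=p(g)+\Ad_g\,p(x).
\]
If $x_j$ is the first non-zero component of $x,$ then $p(x)$ has component $jx_j$ in $\gf_j.$ So $p$ vanishes only at the origin, and $\rho(p(x))$ is comparable to $\rho(x)$ by homogeneity. The inequalities for $w$ follow.

Differentiating the second identity in $g$ gives $Yp=-\dd Y-[Y,p].$ By induction, $|Dp|\leq C_Dw$ for every $D\in\Uf(\gf).$ If $p=\sum_jp_jY_j$ in a basis $\{Y_j\}$ of $\gf,$ then on $\Sc(G)$ we have
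\[
iA=\frac{d_{\hom}}2-\sum_jp_jY_j.
\]
Therefore, for $k\leq2,$ the operator $w^{-2}DA^k$ is a finite sum of operators $M_fD'$ with $f$ bounded and $D'\in\Uf(\gf).$ By \eqref{homogeneity}, $i[\phi(H_0),A]=2H_0\phi'(H_0).$ Hence $\phi(H_0)(A+i)^2=\sum_{k=0}^2A^k\phi_k(H_0)$ on $\Sc(G),$ with $\phi_k\in C_c^\infty(0,\infty).$ Each $D'\phi_k(H_0)$ is bounded, and $\Sc(G)$ is a core for $A^2.$
\end{proof}

For $a\geq0,$ let $\Pi_\pm^a=\chi_{(-a,\infty)}(\pm A).$ For each sign, the ranges of the operators $\phi(H_0)\Pi_\pm^a,$ with $a\geq0$ and $\phi\in C_c^\infty(0,\infty),$ span a dense subspace of $L_2(G).$

\begin{lemma}\label{minimal_speed}
For $D\in\Uf(\gf),$ $\phi\in C_c^\infty(0,\infty)$ and $a\geq0,$ we have
\[
\|w^{-2}De^{-itH_0}\phi(H_0)\Pi^a_\pm\|\leq C(1+|t|)^{-2},\quad\pm t\geq0.
\]
Moreover, $\Pi_+^0+\Pi_-^0=1,$ and $\Pi^0_\mp e^{-itH_0}\to0$ strongly as $t\to\pm\infty.$
\end{lemma}
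\begin{proof}
By \eqref{homogeneity} and the Stone--von Neumann theorem, $L_2(G)$ may be identified with a space $L_2(\Rl;\Kc)$ so that $H_0$ is multiplication by $e^{2b},$ $b\in\Rl,$ and $A=i\frac{d}{db}.$ In particular, $H_0$ and $A$ are absolutely continuous. In the spectral representation of $A,$ the operator $e^{-itH_0}\phi(H_0)$ is convolution with
\[
K_t(\xi)=\frac1{2\pi}\int_\Rl e^{i\xi b-ite^{2b}}\phi(e^{2b})\,db.
\]
We treat the upper sign. Let $\phi$ be supported in $[\varepsilon,\infty).$ For $t\geq1$ and $\xi\leq\varepsilon t,$ the derivative of the phase has modulus at least $c(t+|\xi|),$ and so $|K_t(\xi)|\leq C_N(t+|\xi|)^{-N}$ for all $N.$ By Young's inequality,
\[
\|\chi_{(-\infty,\varepsilon t-a]}(A)e^{-itH_0}\phi(H_0)\Pi_+^a\|=O(t^{-\infty}).
\]
This gives the strong convergence, by density. It also gives $\|(A+i)^{-2}e^{-itH_0}\phi(H_0)\Pi_+^a\|\leq C(1+t)^{-2}.$ Now apply Lemma \ref{weight_lemma} to a function equal to $1$ on the support of $\phi.$
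\end{proof}

\begin{lemma}\label{potential_lemma}
If $V$ satisfies \eqref{enss_condition}, then $J^{-1}M_VJ^{-1}$ is compact, and for $\phi\in C_c^\infty(0,\infty)$ and $a\geq0,$
\[
\int_0^\infty\|J^{-1}M_Ve^{\mp itH_0}\phi(H_0)\Pi_\pm^a\|\,dt<\infty.
\]
\end{lemma}
\begin{proof}
The function $v$ is non-increasing and constant on $[0,1],$ so it is bounded and tends to zero. Choose a real $\zeta\in C_c^\infty(U)$ with $\|\zeta\|=1,$ and set $\zeta_x(y)=\zeta(yx^{-1}).$ Then $\int_G\zeta_x(y)^2\,dx=1$ and $|\zeta_x|+|\nabla\zeta_x|\leq C\chi_{Ux}.$ For $u,u'\in\dom(J),$ \eqref{cwikel} yields
\[
\int_G|Vuu'|\leq C\int_Gv(w(x))\|J\zeta_xu\|\|J\zeta_xu'\|\,dx.
\]
If $y\in Ux,$ then $v(w(x))\leq v(cw(y))$ by Lemma \ref{weight_lemma}. The Cauchy--Schwarz inequality and Fubini's theorem now give
\begin{equation}\label{form_bound}
\|J^{-1}M_Vu\|\leq C\|v(cw)(|u|+|\nabla u|)\|.
\end{equation}
The function $V_R=V\chi_{\{w\leq R\}}$ belongs to $L_{d_{\hom}/2}(G),$ so $J^{-1}M_{V_R}J^{-1}$ is compact by \eqref{cwikel}. Applying \eqref{form_bound} to $V-V_R$ shows that these operators converge in norm to $J^{-1}M_VJ^{-1}.$

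Finally, split $G$ into the sets $\{2^j\leq w<2^{j+1}\},$ $j\geq0.$ By \eqref{form_bound} and Lemma \ref{minimal_speed}, the integrand in the statement is at most $C\sum_jv(c2^j)\min\{1,4^jt^{-2}\}.$ Its integral is at most $C\sum_j2^jv(c2^j)<\infty.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{completeness_theorem}]
The last sentence of the theorem follows from Lemma \ref{weight_lemma}. By Lemma \ref{potential_lemma}, $H$ is bounded below with form domain $\dom(J),$ and its resolvent differs from that of $H_0$ by a compact operator. Hence its essential spectrum is $[0,\infty),$ and $\phi(H)-\phi(H_0)$ is compact for every real $\phi\in C_c^\infty(0,\infty).$ Also, the groups $J^{\pm1}e^{itH}J^{\mp1}$ are uniformly bounded and strongly continuous.

Let $S(t)=(\Omega(t)-1)\phi(H_0)\Pi_\pm^a.$ Then $JS(t)$ is uniformly bounded, and
\[
J^{-1}S(t)=i\int_0^tJ^{-1}e^{i\tau H}J\cdot J^{-1}M_Ve^{-i\tau H_0}\phi(H_0)\Pi_\pm^a\,d\tau.
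\]
By Lemma \ref{potential_lemma}, $J^{-1}S(t)$ is compact and converges in norm as $t\to\pm\infty.$ The identity $S^*S=(JS)^*J^{-1}S,$ applied to $S(t)$ and to $S(t)-S(t'),$ shows that the same holds for $S(t).$ Thus the wave operators exist, and $(\Omega_\pm-1)\phi(H_0)\Pi_\pm^0$ is compact. Consequently
\begin{equation}\label{enss_decomposition}
\phi(H)-\Omega_+\phi(H_0)\Pi_+^0-\Omega_-\phi(H_0)\Pi_-^0\quad\text{is compact.}
\end{equation}

The projection onto the singular subspace of $H$ annihilates the ranges of $\Omega_\pm.$ By \eqref{enss_decomposition}, every $\phi(H)$ is compact on that subspace. This proves (ii) and (iii).

Let $\psi$ be an absolutely continuous vector for $H$ which is orthogonal to the range of $\Omega_+.$ Then $e^{-itH}\psi$ is also orthogonal to this range, and it tends weakly to zero. By \eqref{enss_decomposition} and the intertwining relation,
\[
\langle\phi(H)\psi,\psi\rangle=\langle e^{-itH}\psi,\Pi_-^0e^{-itH_0}\phi(H_0)\Omega_-^*\psi\rangle+o(1),\quad t\to+\infty.
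\]
The right hand side tends to zero by Lemma \ref{minimal_speed}. Since $\phi$ is arbitrary, $\psi=0.$ Thus $\Omega_+$ is complete, and so is $\Omega_-.$
\end{proof}

\section{Central multipliers and the maximal speed of propagation}
We recall the orbit method in the form we need; see \cite[Sections 3.1, 4.2, 4.3 and 4.6]{CG}. For $\ell\in\gf^*,$ let $\pi_\ell$ be the irreducible representation induced from the character $e^{i\ell}$ of a polarising subgroup. \emph{Invariant} always means $\Ad^*$-invariant.
\begin{enumerate}[{\rm (a)}]
\item\label{ka} There are real invariant polynomials $P_0\neq0,P_1,\ldots,P_r$ such that $\lambda=(P_1/P_0,\ldots,P_r/P_0)$ is a submersion of $\gen=\{P_0\neq0\}$ onto an open set $\Lambda\subset\Rl^r,$ whose fibres are the coadjoint orbits in $\gen.$
\item\label{kb} For $f\in\Sc(G),$ the operator $\pi_\ell(f)$ is trace class, and on $\gen$ its trace is a smooth function of $\lambda(\ell).$
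\item\label{kc} The left regular representation is a direct integral over $\Lambda$ of multiples of the $\pi_\ell,$ with respect to a measure equivalent to the Lebesgue measure.
\item\label{kd} Let $P\mapsto D_P$ be the linear map from polynomials on $\gf^*$ to $\Uf(\gf)$ which sends $\ell(Y)^k$ to $(-iY)^k.$ If $P$ is invariant, then $D_P$ is central and $\pi_\ell(D_P)=P(\ell).$
\end{enumerate}
Assertion \eqref{ka} is the rational cross-section theorem for generic orbits, combined with the fact that a rational invariant of a unipotent group is a quotient of polynomial invariants. These orbits are graphs of polynomial maps over a fixed subspace, with coefficients smooth in $\lambda.$ Kirillov's formula expresses $\Tr\,\pi_\ell(f)$ as a smooth multiple of the integral of a Schwartz function over this graph, which gives \eqref{kb}.

The differential at $\ell$ of an invariant function belongs to the stabiliser $\gf_\ell=\{Y:\ell([Y,\gf])=0\}.$ By \eqref{ka}, the differentials of invariant polynomials span $\gf_\ell$ when $\ell\in\gen.$ Hence $\kappa$ is the largest $k$ such that $\gf_\ell\subset\gf^{(k)}$ for generic $\ell.$

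\begin{lemma}\label{examples}
For every $s\geq2$ there is a stratified group of step $s$ with $\kappa=s$ and $\dim(\gf_s)=1.$ For every $1\leq k\leq s$ there is a stratified group of step $s$ with $\kappa=k.$
\end{lemma}
\begin{proof}
Let $\ff$ be the free nilpotent Lie algebra of step $s-1$ on two generators. Let $\gf$ be the semidirect product of $\ff$ with the abelian ideal $\ff^*\oplus\Rl Z,$ where $Z$ is central and
\[
[X,\xi]=-\xi\circ\ad X+\xi(\dd X)Z,\quad X\in\ff,\ \xi\in\ff^*.
\]
The Jacobi identity holds because $\dd$ is a derivation of $\ff.$ Put $\gf_j=\ff_j\oplus\ff_{s-j}^*$ for $j<s$ and $\gf_s=\Rl Z.$ The centre of $\ff$ is $\ff_{s-1},$ so $[\ff_1,\ff_{j+1}^*]=\ff_j^*$ for $1\leq j\leq s-2,$ and $\gf_1$ generates $\gf.$ Since $\dd$ is invertible, the functional dual to $Z$ has stabiliser $\Rl Z.$ The same is then true of generic functionals, so $\kappa=s.$ The second assertion follows from $\kappa(G_1\times G_2)=\min\{\kappa(G_1),\kappa(G_2)\},$ where $\kappa(\Rl)=1.$
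\end{proof}

By a \emph{central function} we mean a function on $\gf^*$ which is a Borel function of finitely many real invariant polynomials. A central function $m$ defines, through \eqref{kc}, an operator $T_m$ on $L_2(G)$ which acts in $\pi_\ell$ as the scalar $m(\ell).$ It commutes with $H_0.$ If $P$ is a real invariant polynomial, then $T_P$ is self-adjoint and equals $D_P$ on $\dom(J^N)$ for large $N.$ This domain is a core for $T_P,$ since it contains the ranges of the projections $\chi_{[0,n]}(H_0).$ Hence $\Sc(G)$ is also a core.

Write $H_0(\ell)=\pi_\ell(H_0).$ By \eqref{kb}, $e^{-H_0(\ell)}$ is trace class. For $\ell\in\gen,$ let $E_1(\ell)\leq E_2(\ell)\leq\cdots$ be the eigenvalues of $H_0(\ell),$ repeated according to multiplicity. We also regard them as functions on $\Lambda.$

\begin{lemma}\label{band_lemma}
The eigenvalues have the following properties.
\begin{enumerate}[{\rm (i)}]
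\item\label{bla} Each $E_n$ is continuous, and $E_1+\cdots+E_n$ is smooth on the open set $\{E_n<E_{n+1}\}.$
\item\label{blb} There is a countable family of real functions $m\in C_c^\infty(\Lambda)$ whose graphs cover the graphs of all the $E_n.$
\item\label{blc} For every invariant polynomial $P$ there are $C$ and $N$ such that $|P|\leq C(1+E_1)^N$ on $\gen.$
\end{enumerate}
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(\Rl),$ the function $\sum_n\phi(E_n(\ell))=\Tr\,\pi_\ell(k_\phi)$ is smooth by \eqref{kb}. So the eigenvalue counting measure is vaguely continuous, and each $E_n$ is continuous. Taking $\phi(x)=x$ near the first $n$ eigenvalues and $\phi=0$ near the others completes the proof of \eqref{bla}.

For \eqref{blb}, consider the functions $m=\frac1k\vartheta\sum_nE_n\phi(E_n),$ where $k\in\Ntrl,$ and $\vartheta\in C_c^\infty(\Lambda)$ and $\phi\in C_c^\infty(\Rl)$ run through countable families of real cut-off functions. An eigenvalue of multiplicity $k$ at $\lambda$ equals $m(\lambda)$ if $\vartheta(\lambda)=1$ and $\phi$ equals $1$ at that eigenvalue and $0$ at the others.

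Since $T_PJ^{-2N}$ is bounded for some $N,$ \eqref{blc} holds almost everywhere, and hence everywhere by continuity.
\end{proof}

For $u\in L_2(G)$ and $\varepsilon>0,$ set
\[
\omega(u,\varepsilon)=\limsup_{R\to\infty}\ \sup_{|t|\leq\varepsilon R^\kappa}\|\chi_{\{\rho\geq R\}}e^{-itH_0}u\|.
\]
This is a seminorm in $u,$ bounded by $\|u\|.$

\begin{proposition}\label{maximal_speed}
For every $u\in L_2(G),$ we have $\omega(u,\varepsilon)\to0$ as $\varepsilon\to0.$
\end{proposition}
\begin{proof}
The vectors with this property form a closed subspace. By Lemma \ref{band_lemma}.\eqref{blb}, the spaces $\Kc_m=\ker(H_0-T_m),$ with $m\in C_c^\infty(\Lambda)$ real, span a dense subspace. So fix $m$ and let $u\in\Kc_m.$ The space $\Kc_m$ is invariant under all bounded $T_{m'},$ and $H_0$ is bounded on it. Hence $\|Du\|\leq C_D\|u\|$ for every $D\in\Uf(\gf).$

Choose $F\in C_c^\infty(U)$ equal to $1$ near the identity, and put $F_R=F\circ\delta_{1/R}$ for $R\geq1.$ By the definition of $\kappa,$ each $D_{P_j}$ is a polynomial in elements of $\gf^{(\kappa)}.$ Every derivative of $F_R$ of positive order along such elements is $O(R^{-\kappa}).$ The Leibniz rule gives
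\[
\|[T_{P_j},F_R]u\|\leq CR^{-\kappa}\|u\|,\quad u\in\Kc_m.
\]
Write $\mathbf P=(P_0,\ldots,P_r).$ Applying the formula
\begin{equation}\label{duhamel}
[e^{iS},F_R]u=i\int_0^1e^{i(1-\tau)S}[S,F_R]e^{i\tau S}u\,d\tau
\end{equation}
to $S=T_{\xi\cdot\mathbf P},$ $\xi\in\Rl^{r+1},$ we obtain $\|[e^{iS},F_R]u\|\leq C|\xi|R^{-\kappa}\|u\|.$

The values of $\mathbf P$ over the support of $m$ form a compact set on which the first coordinate does not vanish. Thus $m\circ\lambda=\widetilde m\circ\mathbf P$ on $\gen$ for some $\widetilde m\in C_c^\infty(\Rl^{r+1}).$ Fourier inversion for $\widetilde m$ yields $\|[T_m,F_R]u\|\leq CR^{-\kappa}\|u\|$ on $\Kc_m.$ Since $u_t=e^{-itT_m}u,$ formula \eqref{duhamel} with $S=-tT_m$ now gives
\[
\|\chi_{\{\rho\geq R\}}u_t\|\leq\|(1-F_R)u_t\|\leq\|(1-F_R)u\|+C|t|R^{-\kappa}\|u\|.
\]
Therefore $\omega(u,\varepsilon)\leq C\varepsilon\|u\|.$
\end{proof}

\section{The short-range threshold}

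\subsection{Non-existence of wave operators}
Some waves may be slower than $t^{1/\kappa},$ and we have no exact asymptotics for them. We avoid this difficulty by making the potential constant on very wide shells.

\begin{proof}[Proof of Theorem \ref{threshold_theorem}.\eqref{ttc}]
Let $R_{-1}=0$ and $R_n=2^{(2s+1)^n}$ for $n\geq0.$ Define $V=R_n^{-\kappa}$ on $\{R_{n-1}\leq\rho<R_n\}.$ Then $V\in\Vc_\kappa,$ and
\[
|V-R_n^{-\kappa}|\leq\chi_{\{\rho<R_{n-1}\}}+R_n^{-\kappa}\chi_{\{\rho\geq R_n\}}.
\]
Fix $\varepsilon>0$ and put $t_n=\varepsilon R_n^\kappa.$ First let $u$ lie in the span of the ranges of the operators $\phi(H_0)\Pi_+^a.$ By Lemmas \ref{weight_lemma} and \ref{minimal_speed}, $\|\chi_{\{\rho<R\}}u_t\|\leq CR^{2s}t^{-2}$ for $R\geq1$ and $t>0.$ Comparing $H$ with $H_0+R_n^{-\kappa}$ by Duhamel's formula, we get
\begin{align*}
\|e^{-it_nH}u_{t_n}-e^{-i\varepsilon}u_{2t_n}\|&\leq\int_{t_n}^{2t_n}\|(V-R_n^{-\kappa})u_t\|\,dt\\
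&\leq CR_{n-1}^{2s}t_n^{-1}+\varepsilon\sup_{|t|\leq2t_n}\|\chi_{\{\rho\geq R_n\}}u_t\|.
\end{align*}
The first term tends to zero because $R_n=R_{n-1}^{2s+1}.$ Hence
\begin{equation}\label{phase_gain}
\limsup_{n\to\infty}\|e^{-it_nH}u_{t_n}-e^{-i\varepsilon}u_{2t_n}\|\leq\varepsilon\,\omega(u,2\varepsilon).
\end{equation}
Both sides are continuous in $u,$ so \eqref{phase_gain} holds for all $u\in L_2(G).$

Suppose that $\Omega_+u$ exists. Then $\|e^{-it_nH}u_{t_n}-u_{2t_n}\|=\|\Omega(t_n)u-\Omega(2t_n)u\|\to0,$ and \eqref{phase_gain} gives $|1-e^{-i\varepsilon}|\|u\|\leq\varepsilon\,\omega(u,2\varepsilon).$ Divide by $\varepsilon$ and let $\varepsilon\to0.$ By Proposition \ref{maximal_speed}, $u=0.$
\end{proof}

\begin{proof}[Proof of Corollary \ref{dini_corollary}]
If $\nu$ is integrable, then \eqref{enss_condition} holds, because $w\leq C(1+\rho^s).$ Suppose instead that $N(T)=\int_0^T\nu\to\infty.$ Take a unit vector $u$ in the range of some $\phi(H_0)\Pi_+^0.$ By Lemma \ref{minimal_speed} and a dyadic decomposition in $\rho^s,$ for large $T$ we have
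\[
\int_0^T\|Vu_t\|\,dt\leq C+T\nu(T)+C\sum_{1\leq2^j\leq T}2^j\nu(2^j)\leq CN(T).
\]
Choose $\varepsilon<1$ with $\omega(u,\varepsilon)<\frac12.$ Since $\kappa=s,$ we have $\pm\langle Vu_t,u_t\rangle\geq\frac12\nu(t/\varepsilon)$ for large $t.$ If $\psi=\Omega_+u$ existed, then
\[
\frac{d}{dt}\langle\Omega(t)u,\psi\rangle=i\langle Vu_t,e^{-itH}\psi\rangle=i\langle Vu_t,u_t\rangle+o(\|Vu_t\|).
\]
Integrating gives $|\langle\Omega(T)u,\psi\rangle|\geq(\frac\varepsilon2-o(1))N(T),$ which is impossible.
\end{proof}

\subsection{A position operator for the centre}
Let $\eta\in\gf^*$ vanish on all layers except $\gf_\kappa.$ Denote by $q(x)=\eta(x)$ the corresponding coordinate on $G,$ and by $\partial_\eta$ the derivative on $\gf^*$ in the direction $\eta.$

\begin{lemma}\label{shift_lemma}
If $P$ is an invariant polynomial, then so is $P(\cdot+\tau\eta).$ For every central function $m,$
\[
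e^{i\tau q}T_me^{-i\tau q}=T_{m(\cdot+\tau\eta)},\quad\tau\in\Rl.
\]
\end{lemma}
\begin{proof}
Since $\eta$ vanishes on $[\gf,\gf^{(\kappa)}],$ the functionals $\Ad_g^*\eta$ and $\eta$ agree on $\gf^{(\kappa)}.$ As $P$ depends only on restrictions to $\gf^{(\kappa)},$ we have $P(\Ad_g^*\ell+\tau\eta)=P(\Ad_g^*(\ell+\tau\eta))=P(\ell+\tau\eta).$

For $Y\in\gf^{(\kappa)},$ the Campbell--Hausdorff formula gives $q(\exp(-tY)x)=q(x)-t\eta(Y).$ Hence
\[
e^{i\tau q}(-iY)^ke^{-i\tau q}=(-iY+\tau\eta(Y))^k.
\]
An invariant polynomial $P$ is a linear combination of the functions $\ell(Y)^k$ with $Y\in\gf^{(\kappa)}.$ Thus $e^{i\tau q}D_Pe^{-i\tau q}=D_{P(\cdot+\tau\eta)}$ on $\Sc(G).$ This space is preserved by $e^{i\tau q}$ and is a core for the corresponding self-adjoint operators. So the assertion holds for real invariant polynomials, and the general case follows by joint functional calculus.
\end{proof}

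By the maximality of $\kappa,$ we may fix $\eta$ so that $\partial_\eta$ does not annihilate all invariant polynomials. By Lemma \ref{shift_lemma}, $\partial_\eta$ preserves invariance. Differentiating a suitable number of times, we find a real invariant polynomial $P$ with $\partial_\eta P\neq0$ and $\partial_\eta^2P=0.$ The central function $\sigma=P/\partial_\eta P$ satisfies $\sigma(\ell+\tau\eta)=\sigma(\ell)+\tau.$

Call a line $\ell+\Rl\eta$ \emph{generic} if it meets $\gen$ and $\partial_\eta P(\ell)\neq0.$ Almost every line is generic, and all but finitely many points of a generic line belong to $\gen.$ By Lemma \ref{band_lemma}.\eqref{blc}, on such a line
\begin{equation}\label{growth}
E_1(\ell+\tau\eta)\to\infty,\quad|\tau|\to\infty.
\end{equation}

\begin{definition}
A pair $(\ell,n)$ is \emph{mobile} if $\ell\in\gen$ lies on a generic line, the multiplicity of the eigenvalue $E_n(\ell+\tau\eta)$ is constant for small $\tau,$ and $\partial_\eta E_n(\ell)\neq0.$
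\end{definition}
The derivative exists, since constant multiplicity and Lemma \ref{band_lemma}.\eqref{bla} imply that $E_n(\ell+\tau\eta)$ is smooth for small $\tau.$

Define $\Hc_0$ as the set of all $u$ for which both limits \eqref{wave_operators} exist for every $V\in\bigcup_{\alpha>\kappa}\Vc_\alpha.$ It is a closed subspace, invariant under $e^{itH_0}.$ It is also invariant under right translations and dilations, because the classes $\Vc_\alpha$ are.

\begin{lemma}\label{cook_lemma}
For each $n,$ the set of $\ell$ such that $(\ell,n)$ is mobile is Borel. The direct integral over this set of the eigenspaces belonging to $E_n(\ell)$ is contained in $\Hc_0.$
\end{lemma}
\begin{proof}
Write $\ell[\tau]=\ell+(\tau-\sigma(\ell))\eta.$ Given $N\in\Ntrl$ and compact intervals $I,I'$ with rational endpoints, let $B$ be the set of those $\ell$ on generic lines which satisfy the following for every $\tau\in I$:
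\begin{itemize}
\item $\ell[\tau]\in\gen,$ and $e(\tau)=E_n(\ell[\tau])$ lies in the interior of $I'$ and is the only point of the spectrum of $H_0(\ell[\tau])$ in $I';$
\item $|e'(\tau)|\geq\frac1N,$ and $|e^{(j)}(\tau)|\leq N$ for $j\leq3.$
\end{itemize}
The first condition forces constant multiplicity, so $e$ is smooth. These are Borel conditions on the coefficients of the polynomials $\tau\mapsto P_j(\ell[\tau]),$ and these coefficients are central functions. Hence $\chi_B$ is a central function, constant on lines parallel to $\eta.$ The set in the statement is the union of the countably many sets $B\cap\{\sigma\in\mathrm{int}\,I\}.$ It therefore suffices to show that $\Hc_0$ contains all vectors
\[
u=T_bf,\qquad b=\chi_B\,\vartheta(\sigma),\quad f=\phi(H_0)f_0,
\]
where $\vartheta\in C_c^\infty(\mathrm{int}\,I),$ $\phi\in C_c^\infty(\mathrm{int}\,I')$ and $f_0\in\Sc(G).$ Note that $f\in\Sc(G)$ and $u_t=T_{be^{-itE_n}}f.$

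We have
\[
be^{-itE_n}=\frac it\Big(\partial_\eta\big(\widetilde be^{-itE_n}\big)-(\partial_\eta\widetilde b)e^{-itE_n}\Big),\qquad\widetilde b=\frac{b}{\partial_\eta E_n}.
\]
Using this twice gives $be^{-itE_n}=t^{-2}\sum_{j=0}^2\partial_\eta^j(b_je^{-itE_n}).$ Here the $b_j$ are central functions independent of $t,$ vanishing outside $B\cap\{\sigma\in I\},$ and $\partial_\eta^kb_j$ is bounded for $0\leq k\leq j.$ For $m=b_je^{-itE_n}$ and $g\in\Sc(G),$ Lemma \ref{shift_lemma} and dominated convergence give
\[
|\langle T_{\partial_\eta^jm}f,g\rangle|=\Big|\frac{d^j}{d\tau^j}\langle T_me^{-i\tau q}f,e^{-i\tau q}g\rangle\big|_{\tau=0}\Big|\leq C\|b_j\|_\infty\|(1+q^2)f\|\|(1+q^2)g\|.
\]
Thus $\|(1+q^2)^{-1}u_t\|\leq Ct^{-2}.$

Let $V\in\Vc_\alpha$ with $\alpha>\kappa,$ and let $\gamma=\min\{\frac\alpha\kappa,2\}>1.$ Since $|q|\leq C\rho^\kappa,$ we have $|V|\leq C(1+q^2)^{-\gamma/2}.$ H\"older's inequality yields $\|Vu_t\|\leq C|t|^{-\gamma},$ and Cook's criterion shows that $u\in\Hc_0.$
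\end{proof}

It remains to find mobile pairs. We do not know that the eigenvalues are analytic along lines when $\kappa>1,$ so we use a real variable argument.

\begin{lemma}\label{mobile_lemma}
Every generic line contains a point $\ell$ such that $(\ell,1)$ is mobile.
\end{lemma}
\begin{proof}
Parametrise by $\tau$ an open half-line contained in $\gen,$ and write $e_n(\tau)$ for the eigenvalues along it. By \eqref{growth}, there are points with no neighbourhood on which $e_1$ is constant. Among these choose one at which the multiplicity $k$ of $e_1$ is least. On an open interval $I$ around it we have $e_k<e_{k+1},$ so $m=\frac1k(e_1+\cdots+e_k)$ is smooth on $I.$ Let $Z=\{\tau\in I:e_1(\tau)=m(\tau)\}.$ The multiplicity of $e_1$ equals $k$ on $Z$ and is smaller on the open set $I\setminus Z.$ By the choice of $k,$ $e_1$ is locally constant on $I\setminus Z.$

The non-degenerate interval $e_1(I)$ is therefore the union of $m(Z)$ and a countable set. By Sard's theorem, $Z\cap\{m'\neq0\}$ is uncountable. So there are points $a<b$ in $Z$ such that $m'\neq0$ on $[a,b].$ If $(c,d)$ were a component of $[a,b]\setminus Z,$ we would have $m(c)=e_1(c)=e_1(d)=m(d),$ a contradiction. Thus $[a,b]\subset Z,$ and any point of $(a,b)$ has the required property.
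\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold_theorem}.\eqref{tta} and \eqref{ttb}]
The set of $\ell$ such that $(\ell,1)$ is mobile meets each generic line in an open set, which is non-empty by Lemma \ref{mobile_lemma}. So it has positive measure, and $\Hc_0\neq\{0\}$ by Lemma \ref{cook_lemma}. This proves \eqref{tta}.

If $\kappa=s,$ then \eqref{ttb} follows from Theorem \ref{completeness_theorem}. Let $\kappa=1.$ Then $e^{i\tau q}$ is a character of $G,$ and $\pi_{\ell+\tau\eta}$ is equivalent to $\pi_\ell\otimes e^{i\tau q}.$ Hence $H_0(\ell+\tau\eta)$ is unitarily equivalent to
\[
H_0(\ell)-2i\tau\sum_j\eta(X_j)\pi_\ell(X_j)+\tau^2\sum_j\eta(X_j)^2.
\]
Each $\pi_\ell(X_j)$ is bounded relative to $H_0(\ell)^{\frac12},$ so this is an entire self-adjoint family of type (A) with compact resolvent. By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, its eigenvalues, counted with multiplicity, are given by a sequence of real analytic functions of $\tau\in\Rl.$ On a generic line none of them is constant, by \eqref{growth}. Outside a countable set of $\tau,$ all their derivatives are non-zero and non-identical functions take different values. Hence, for almost every $\ell,$ all pairs $(\ell,n)$ are mobile. Lemma \ref{cook_lemma} gives $\Hc_0=L_2(G).$
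\end{proof}

\begin{proof}[Proof of Corollary \ref{ac_corollary}]
By \eqref{homogeneity} and the Stone--von Neumann theorem, the restriction of $H_0$ to $\Hc_0$ has Lebesgue spectrum on $(0,\infty)$ of constant multiplicity. Suppose that this multiplicity is finite. The right translations on $\Hc_0$ commute with $H_0,$ so they then form a direct integral of finite dimensional unitary representations. By Lie's theorem these are trivial on $[G,G].$ But no non-zero function in $L_2(G)$ is invariant under a non-compact closed subgroup. So the multiplicity is infinite, on $\Hc_0$ and hence on $L_2(G).$

The isometry $\Omega_+:\Hc_0\to L_2(G)$ intertwines $H_0$ and $H.$ Thus the absolutely continuous spectrum of $H$ has infinite multiplicity almost everywhere on $(0,\infty).$ By \eqref{cwikel} and approximation, $M_VJ^{-1}$ is compact, so the essential spectrum of $H$ is $[0,\infty).$ The assertion follows.
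\end{proof}

\section{Failure of completeness}
We construct states which travel along the last layer and spread slowly in the other directions. Write $x=(x',z)$ with $z\in\gf_s,$ and $D_z=-i\nabla_z.$ The Fourier transform in $z$ turns $H_0$ into a family of operators $H_0^\mu,$ $\mu\in\gf_s^*,$ acting in the variable $x'.$

\begin{lemma}\label{channel_lemma}
Let $V$ be a bounded potential for which the wave operators exist. Let $E$ be a smooth real function without critical points on an open set $O\subset\gf_s^*,$ and suppose that $H_0^\mu$ has no eigenvalues for $\mu\in O.$ Let
\begin{equation}\label{ansatz}
u(t)=\int_Oe^{i\mu(z)-itE(\mu)}a_t(\mu)\,d\mu,\quad t\geq t_0,
\end{equation}
be a continuously differentiable family in $\Sc(G),$ where $a_t(\mu)\in L_2(dx')$ vanishes for $\mu$ outside a fixed compact subset of $O.$ Suppose that
\begin{enumerate}[{\rm (i)}]
\item\label{cla} $\|\partial_ta_t(\mu)\|\to0$ and $\|a_t(\mu)\|\to n(\mu)$ uniformly in $\mu$ as $t\to\infty,$ where $\int n^2>0;$
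\item\label{clb} $\int_{t_0}^\infty\|(i\partial_t-H)u(t)\|\,dt<\infty.$
\end{enumerate}
Then the wave operators are not complete.
\end{lemma}
\begin{proof}
By \eqref{clb}, the limit $\psi=\lim_{t\to\infty}e^{itH}u(t)$ exists. By \eqref{cla}, $\|u(t+\tau)-e^{-i\tau E(D_z)}u(t)\|\to0$ for each $\tau.$ Plancherel's theorem gives
\[
\langle e^{-i\tau H}\psi,\psi\rangle=\lim_{t\to\infty}\langle u(t+\tau),u(t)\rangle=(2\pi)^{\dim(\gf_s)}\int_Oe^{-i\tau E(\mu)}n(\mu)^2\,d\mu.
\]
Since $E$ has no critical points, $\psi$ is a non-zero absolutely continuous vector for $H.$

The vector $f=\Omega_+^*\psi$ is the weak limit of $e^{itH_0}u(t).$ Therefore $e^{-i\tau H_0}f$ is the weak limit of $e^{itH_0}u(t+\tau),$ which is $e^{-i\tau E(D_z)}f.$ So the partial Fourier transform of $f$ is supported in $O$ and satisfies $H_0^\mu\widehat f(\mu)=E(\mu)\widehat f(\mu)$ almost everywhere. Hence $f=0,$ and $\psi$ is orthogonal to the range of $\Omega_+.$
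\end{proof}

Both potentials below belong to $\Vc_\alpha$ for some $\alpha>1,$ on groups with $\kappa=1.$ Their wave operators exist by Theorem \ref{threshold_theorem}.\eqref{ttb}.

\subsection{Groups of step two}
\begin{proof}[Proof of Theorem \ref{incompleteness_theorem}.\eqref{ita}]
Write $x=(y,z)\in\gf_1\oplus\gf_2,$ and define the skew-symmetric map $B_\mu$ on $\gf_1$ by $\langle X,B_\mu y\rangle=\mu([X,y]).$ Then
\[
H_0^\mu=-\Delta_y-i\langle B_\mu y,\nabla_y\rangle+\tfrac14|B_\mu y|^2,
\]
where $\Delta_y$ is the Euclidean Laplacian. Let $O$ be the open set where $B_\mu$ has maximal rank, and let $R_\mu$ be the orthogonal projection onto $\ker B_\mu.$ The maps $R_\mu$ and $|B_\mu|^{\frac12}$ are smooth on $O.$ Since $\kappa=1,$ $R_\mu$ has rank $k\geq1.$ The operator $H_0^\mu$ is the sum of the free Hamiltonian on $\ker B_\mu$ and an operator in the orthogonal variables, so it has no eigenvalues. Put
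\[
E(\mu)=\tfrac12\Tr|B_\mu|,\qquad\Phi_\mu(y)=\exp\big(-\tfrac14\langle|B_\mu|y,y\rangle\big).
\]
Direct differentiation shows that, for a smooth function $g$ on $\ker B_\mu,$
\begin{equation}\label{separation}
H_0^\mu\big(\Phi_\mu\cdot g\circ R_\mu\big)=\Phi_\mu\cdot(E(\mu)g-\Delta_yg)\circ R_\mu.
\end{equation}
The function $E$ is a norm on $\gf_2^*,$ smooth on $O.$ Let $\theta$ be the dual norm on $\gf_2.$ Then $\theta(\nabla E(\mu))=1$ on $O,$ so $\theta(z)$ measures time along the rays $z=t\nabla E(\mu).$ Define
\[
V(y,z)=\frac{|y|^2}{8\theta(z)^2}\quad\text{if }\theta(z)\geq2\text{ and }|y|^2\leq\theta(z)\log\theta(z),
\]
and $V=0$ otherwise. On the support of $V$ we have $V\leq\theta^{-1}\log\theta$ and $c\theta\leq\rho^2\leq C\theta\log\theta.$ This gives the required bound for $V.$

On a Euclidean space of dimension $k,$ the function
\[
g(t,y)=t^{-\frac{k(1+i)}4}\exp\Big(-\frac{(1-i)|y|^2}{8t}\Big)\quad\text{satisfies}\quad i\partial_tg=-\Delta_yg+\frac{|y|^2}{8t^2}g.
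\]
Its $L_2$-norm is constant, and $\|\partial_tg\|=O(t^{-1}).$ Fix $0\neq a\in C_c^\infty(O)$ and define $u(t)$ by \eqref{ansatz}, with $a_t(\mu)(y)=a(\mu)\Phi_\mu(y)g(t,R_\mu y).$ Condition \eqref{cla} of Lemma \ref{channel_lemma} holds. The factor $\Phi_\mu$ is a non-degenerate Gaussian in $(1-R_\mu)y.$ So \eqref{separation} and Plancherel's theorem give, for some $c>0,$
\begin{equation}\label{first_error}
\Big\|\Big(i\partial_t-H_0-\frac{|y|^2}{8t^2}\Big)u(t)\Big\|=O(t^{-2}),\qquad\|e^{c|y|^2/t}u(t)\|=O(1).
\end{equation}

It remains to estimate $(V-\frac{|y|^2}{8t^2})u(t).$ The amplitude is a product of Gaussians evaluated at $|B_\mu|^{\frac12}y$ and $t^{-\frac12}R_\mu y.$ Each derivative in $\mu$ costs at most a factor $C(1+|y|),$ up to a change of the constant in the Gaussian bound. Hence, for $t\geq1,$
\[
|\partial_\mu^\beta a_t(\mu)(y)|\leq C_\beta t^{\frac{|\beta|}2}e^{-c|y|^2/t}.
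\]
Suppose that $d=|\theta(z)-t|\geq t^{\frac34}.$ Then $|z-t\nabla E(\mu)|\geq cd.$ In the variable $t^{\frac12}\mu,$ all derivatives of the amplitude in \eqref{ansatz} are $O(e^{-c|y|^2/t}),$ and the derivatives of order at least two of the phase are bounded. The gradient of the phase has length at least $cdt^{-\frac12}\geq cd^{\frac13}.$ Repeated integration by parts gives $|u(t)|\leq C_Nd^{-N}e^{-c|y|^2/t}$ for all $N.$ So the region $\{d\geq t^{\frac34}\}$ contributes $O(t^{-\infty}).$

Now let $d<t^{\frac34}$ and let $t$ be large. Where $|y|^2\leq\frac12t\log t,$ we have $V=|y|^2/(8\theta^2),$ and so $|V-\frac{|y|^2}{8t^2}|\leq Ct^{-\frac94}|y|^2.$ By \eqref{first_error}, this part contributes $O(t^{-\frac54}).$ Where $|y|^2>\frac12t\log t,$ we have $|V-\frac{|y|^2}{8t^2}|\leq Ct^{-2}|y|^2.$ By \eqref{first_error} again, this part contributes $O(t^{-1-\varepsilon})$ for some $\varepsilon>0.$ Thus condition \eqref{clb} holds, and Lemma \ref{channel_lemma} applies.
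\end{proof}

\subsection{Groups of higher step}
Here we use the fact that an arbitrarily weak well on the line has a bound state. The state is much wider than the well, which allows the potential to decay faster than $\rho^{-2}.$

\begin{proof}[Proof of Theorem \ref{incompleteness_theorem}.\eqref{itb}]
Write $x=(y,x'',z),$ where $y\in\Rl,$ $(x'',z)\in G'$ and $z\in\gf_s'\cong\Rl.$ We take the product sub-Laplacian, so that $H_0=-\partial_y^2+H_0'.$ This is no restriction: the factor $\Rl$ is central, so any complement to it in the first layer, in particular the orthogonal one, generates a copy of $G'.$ No $H_0^\mu$ has an eigenvalue.

On $G',$ the invariant polynomials depend only on the central coordinate. So for $\mu>0$ the fibre of $H_0'$ is a multiple of its image in one irreducible representation. By homogeneity its eigenvalues are $c_n\mu^{2/s},$ with $0<c_1\leq c_2\leq\cdots\to\infty.$ Set $O=(0,\infty)$ and $E(\mu)=c_1\mu^{2/s}.$ Apply to a suitable Schwartz function the operator $\vartheta(D_z)\phi(H_0'),$ where $\vartheta$ and $\phi$ are cut-offs to small neighbourhoods of $1$ and $c_1.$ This gives $0\neq f\in\Sc(G')$ with $H_0'f=E(D_z)f,$ whose partial Fourier transform $\widehat f(x'',\mu)$ vanishes for $\mu$ outside a compact subset of $O.$

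Choose $\beta$ with $\frac12-\frac1{3s}<\beta<\frac12$ and $1+s\beta\geq\alpha.$ Note that $\beta>\frac1s.$ Let $b\geq0$ be a smooth function on $\Rl$ with $b(y)=|y|$ for $|y|\geq1.$ For $z>0$ put
\[
r(z,y)=z^{\frac1s}b(yz^{-\frac1s}),\qquad h=z^{-\frac\beta2}e^{-z^{-\beta}r},\qquad W=-z^{-\beta}\partial_y^2r+z^{-2\beta}\big((\partial_yr)^2-1\big).
\]
Then $(-\partial_y^2+W)h=-z^{-2\beta}h,$ and $\|h(z,\cdot)\|\to1$ as $z\to\infty.$ The function $W$ vanishes for $|y|\geq z^{\frac1s},$ and
\begin{equation}\label{well_bounds}
|\partial_z^jW|\leq C_jz^{-j-\beta-\frac1s},\quad z\geq1.
\end{equation}
Let $V=W(z,y)$ if $z\geq1$ and $\rho(x'')\leq z^{\frac1s},$ and $V=0$ otherwise. On the support of $V$ we have $\rho\leq Cz^{\frac1s},$ so $V\in\Vc_{1+s\beta}.$

Define $u(t)$ by \eqref{ansatz}, with $a_t(\mu)=g(t,y,\mu)\widehat f(x'',\mu)$ and
\[
g(t,y,\mu)=h(tE'(\mu),y)\exp\Big(\frac{i\beta y^2}{4t}+\frac{iE'(\mu)^{-2\beta}t^{1-2\beta}}{1-2\beta}\Big).
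\]
Condition \eqref{cla} of Lemma \ref{channel_lemma} holds, since $\|\partial_tg\|=O(t^{-2\beta}).$ Moreover,
\begin{equation}\label{amplitude_bounds}
\|\partial_\mu^ja_t(\mu)\|\leq C_jt^{j(1-2\beta)}.
\end{equation}
A direct computation gives, with $z=tE'(\mu),$
\[
(i\partial_t+\partial_y^2-W)g=\Big(\frac{\beta(1-\beta)y^2}{4t^2}+\frac it\Big(\beta-\frac1s\Big)z^{-\beta}(r-y\partial_yr)\Big)g.
\]
Since $|r-y\partial_yr|\leq Cz^{\frac1s},$ the right hand side has $L_2(dy)$-norm $O(t^{2\beta-2}+t^{-1-\beta+\frac1s}),$ which is integrable in $t.$ Up to this error, $(i\partial_t-H_0)u(t)$ equals
\[
\widetilde u(t)=\int_Oe^{i\mu z-itE(\mu)}W(tE'(\mu),y)a_t(\mu)\,d\mu.
\]

It remains to show that $\|Vu(t)-\widetilde u(t)\|$ is integrable. Let $K\subset(0,\infty)$ be a compact interval whose interior contains the values of $E'$ on the support of $a_t.$ By \eqref{well_bounds}, \eqref{amplitude_bounds} and repeated integration by parts, the norms of $u(t)$ and $\widetilde u(t)$ over $\{z\notin tK\}$ are $O(t^{-\infty}).$ For $z\in tK,$ the functions $V$ and $W$ differ only where $\rho(x'')\geq ct^{\frac1s}.$ The norm of $u(t)$ over that region is $O(t^{-\infty}),$ since $f\in\Sc(G').$

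Finally, for $z\in tK$ write
\[
W(z,y)-W(tE'(\mu),y)=(z-tE'(\mu))W_1(t,z,y,\mu).
\]
By \eqref{well_bounds}, $|W_1|+|\partial_\mu W_1|\leq Ct^{-1-\beta-\frac1s}.$ The factor $z-tE'(\mu)$ is the derivative of the phase. One integration by parts and \eqref{amplitude_bounds} show that, for each such $z,$ the norm of $Wu(t)-\widetilde u(t)$ in $L_2(dy\,dx'')$ is $O(t^{-3\beta-\frac1s}).$ Its norm over $\{z\in tK\}$ is therefore $O(t^{\frac12-3\beta-\frac1s}).$ This is integrable by the choice of $\beta,$ and Lemma \ref{channel_lemma} applies.
\end{proof}

\end{document}
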